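\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[nottoc]{tocbibind}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\brho}{\boldsymbol{\varrho}}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coroll}[teo]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\newtheorem{ex}[teo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{A Coupling Proof of Ergodicity for H\"ormander type Semigroups in Infinite Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract}:
{\em We give a short proof of the theorem of Dragoni, Kontis and Zegarli\'nski on the exponential ergodicity of lattice systems of H\"ormander type diffusions with a strong dilation drift. It\^o's formula at a single site, followed by Gronwall's lemma, yields both the infinite volume semigroup and its ergodicity.}}

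\tableofcontents

\section{Introduction}

Dragoni, Kontis and Zegarli\'nski \cite{DKZ} placed a degenerate diffusion at each site of $\Z^d$ and coupled these diffusions through a drift of finite range. Their main theorem says that, when the generator contains a large enough multiple of a dilation field, the semigroup forgets its initial configuration exponentially fast. Their proof starts from a Bakry--\'Emery computation for a family of fields closed under the relevant commutators. It continues with a lattice version of this computation and a finite speed of propagation estimate, and ends with a comparison in boxes that grow with time. The same strategy was carried further in \cite{KOZ}. A probabilistic construction for the Heisenberg group was given by \v{Z}\'ak \cite{Zak2}. It provides an invariant measure for any strength of the dilation drift, but not convergence to it; the convergence claim of the earlier preprint \cite{Zak1} is not retained there.

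In this paper we prove the theorem of \cite{DKZ} by driving two copies of the system with the same noise. From the point of view of one site, the interaction is just a bounded adapted control. It is therefore enough to know how a \emph{single} diffusion depends on its starting point and on its control. Homogeneity makes this dependence polynomial, so that it can be differentiated freely, and the commutator relations turn the derivative into the solution of a linear equation with bounded coefficients. Summing the resulting estimate over the lattice gives one inequality, which contains both the existence of the semigroup and its ergodicity. We need no derivatives of the semigroup, no propagation estimate and no growing boxes. Only basic stochastic calculus is assumed, and no result of \cite{DKZ} is used.

The ingredients have a history. Working with a family of fields closed under commutators is the idea of \cite{DKZ}. Comparing lattice systems with a common noise in a weighted norm is classical for elliptic models \cite{SS,DPZ}. Expanding the derivative of a flow along iterated commutators is familiar from \cite{KS,DM}, and \cite{CDO} obtains long time derivative estimates by a pathwise method. Integrating a bound on the derivative flow along a curve of initial points is used in \cite{Li} and, for Wasserstein contraction, in \cite{Wu}; see \cite{Bau} for an analytic counterpart. The triangular form of homogeneous fields is standard \cite{BLU}. Our contribution is the reduction to one site: we interpolate the control together with the starting point, so that the interacting system is never differentiated.

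Section \ref{sec:finite} contains the estimate for one site. Section \ref{sec:infinite} constructs the semigroup and proves the ergodicity theorem (Theorem \ref{thm:main}). It closes with remarks on the admissible functions and configurations.

\section{Finite-dimensional case}\label{sec:finite}

The data are those of \cite{DKZ}. The smooth fields $X_1,\dots,X_M$ on $\R^N$ satisfy H\"ormander's condition. The list $Z_1,\dots,Z_n$ consists of $X_1,\dots,X_M$, followed by enough of their commutators to span $\R^N$ at every point. The generator of dilations is
\[
D=\sum_{j=1}^N\sigma_jx_j\partial_j,\qquad 0<\sigma_1\le\dots\le\sigma_N
\]
(see Remark \ref{rem:dil} for a formulation without coordinates). We fix $m\le M$ and assume that there are constants $\lambda_r>0$ and $c_{ril}\in\R$ with
\begin{equation}\label{eq:comm}
[Z_r,D]=\lambda_rZ_r,\qquad [Z_r,X_i]=\sum_{l=1}^n c_{ril}Z_l\qquad(r\le n,\ i\le m).
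\end{equation}
Put $\lambda_*=\min_r\lambda_r$. The generator at one site is
\[
\mathcal{L}^{(1)}=\sum_{i=1}^mX_i^2+\sum_{i,j=1}^mG_{ij}X_iX_j-\beta D,
\]
where $\beta>0$ and $G$ is a constant matrix whose symmetric part $G^*$ satisfies $I+G^*>0$.

For $u\in\R^n$ write $Z_u=\sum_ru_rZ_r$, and let $\Gamma(f)=\sum_r|Z_rf|^2$. Since the $Z_r$ span, the formula
\[
|v|_x=\min\{|u|:\ Z_u(x)=v\}
\]
defines a smooth Riemannian metric on $\R^N$. We denote its distance by $\varrho$. It is at most the control distance $d_{cc}$ of $X_1,\dots,X_M$, and integration along curves gives
\begin{equation}\label{eq:lip}
|f(x)-f(\tilde x)|\le\|\Gamma(f)\|_\infty^{1/2}\,\varrho(x,\tilde x).
\end{equation}

\subsection{The controlled stochastic equation}

Let $Q=\sqrt{2(I+G^*)}$ and set
\[
Y_0=\frac12\sum_{i,j=1}^mG_{ij}[X_i,X_j],\qquad Y_i=\sum_{j=1}^mQ_{ij}X_j\quad(1\le i\le m),
\]
so that $\mathcal{L}^{(1)}=\frac12\sum_{i=1}^mY_i^2+Y_0-\beta D$. Fix $A\ge0$ and an $m$-dimensional Brownian motion $W$ relative to some filtration, possibly larger than its own. A \emph{control} is a progressively measurable process $a$ in $\R^m$ with $|a_t|\le A$. We study the Stratonovich equation
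\begin{equation}\label{eq:sde}
\dd\xi=\Big(-\beta D+Y_0+\sum_{i=1}^ma^i_tX_i\Big)(\xi)\,\dd t+\sum_{i=1}^mY_i(\xi)\circ\dd W^i,\qquad\xi_0=x.
\end{equation}

\begin{lemma}\label{lem:poly}
Equation \eqref{eq:sde} has a unique solution, defined for all $t\ge0$. If $a$ depends affinely on a parameter $\theta$, then the solution is a polynomial in $(x,\theta)$ whose coefficients are continuous semimartingales.
\end{lemma}

\begin{proof}
By \eqref{eq:comm}, the $j$-th component $p$ of $Z_r$ satisfies $Dp=(\sigma_j-\lambda_r)p$. Hence $\partial^\mu p$ is homogeneous of degree $\sigma_j-\lambda_r-\sum_l\mu_l\sigma_l$ under the dilations. A continuous function on $\R^N$ of negative degree is zero, so $\partial^\mu p=0$ whenever $\sum_l\mu_l\sigma_l\ge\sigma_j$. Thus $p$ is a polynomial in $x_1,\dots,x_{j-1}$. The same holds for the $j$-th components of the $X_i$ and $Y_i$, which are constant combinations of the $Z_r$. Now \eqref{eq:sde} is equivalent to
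\begin{equation}\label{eq:tri}
\xi^j_t=e^{-\beta\sigma_jt}\Big(x_j+\int_0^te^{\beta\sigma_js}\Big[\Big(Y_0^j+\sum_{i=1}^ma^i_sX_i^j\Big)(\xi_s)\,\dd s+\sum_{i=1}^mY_i^j(\xi_s)\circ\dd W^i_s\Big]\Big),
\end{equation}
and the integrands are polynomials in $\xi^1_s,\dots,\xi_s^{j-1}$ and $a_s$. Both claims follow by induction on $j$.
\end{proof}

\subsection{Dependence on the starting point and the control}

For each field $V$ among $D,X_1,\dots,X_m,Y_0,\dots,Y_m$ we fix a constant $n\times n$ matrix $\hat V$ such that
\begin{equation}\label{eq:hat}
[Z_u,V]=Z_{\hat Vu}\qquad(u\in\R^n),
\end{equation}
taking $\hat D=\mathrm{diag}(\lambda_1,\dots,\lambda_n)$. Such matrices exist by \eqref{eq:comm} and, in the case of $Y_0$, by the Jacobi identity. Define
\[
c=\max_{|u|=1,\ |a|\le A}\Big\{\Big\langle u,\hat Y_0u+\sum_{i=1}^m\big(a^i\hat X_i+\tfrac12\hat Y_i^2\big)u\Big\rangle+\frac12\sum_{i=1}^m|\hat Y_iu|^2\Big\},
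\qquad\kappa=\beta\lambda_*-c.
\]
The constant $c$ does not depend on $\beta$.

\begin{ex}
On the Heisenberg group $Z_3=[X_1,X_2]$ is central and $\lambda_*=1$. Here $\hat X_1u=-u_2e_3$ and $\hat X_2u=u_1e_3$, so for $G=0$ we get $c\le1+A/2$.
\end{ex}

\begin{prop}\label{prop:site}
Suppose that $\kappa>0$. Let $\xi$ and $\tilde\xi$ solve \eqref{eq:sde} with the same $W$, with starting points $x,\tilde x$ and controls $a,\tilde a$. Then
\begin{equation}\label{eq:site}
\E\,\varrho(\xi_t,\tilde\xi_t)^2\le e^{-\kappa t}\varrho(x,\tilde x)^2+\frac1\kappa\int_0^te^{-\kappa(t-s)}\,\E|a_s-\tilde a_s|^2\,\dd s.
\end{equation}
\end{prop}

\begin{proof}
Take a smooth curve $\gamma:[0,1]\to\R^N$ from $x$ to $\tilde x$. Let $\xi^\theta$ be the solution with starting point $\gamma(\theta)$ and control $a^\theta=a+\theta(\tilde a-a)$. By Lemma \ref{lem:poly}, $\theta\mapsto\xi_t^\theta$ is a smooth curve from $\xi_t$ to $\tilde\xi_t$, and its equation may be differentiated in $\theta$ term by term.

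Fix $\theta$ and abbreviate that equation to $\dd\xi^\theta=\sum_\ell V_\ell(\xi^\theta)\circ\dd S^\ell$, where $(V_\ell,\dd S^\ell)$ runs over the pairs
\[
(D,-\beta\,\dd t),\qquad(Y_0,\dd t),\qquad(X_i,a^{\theta,i}_t\dd t),\qquad(Y_i,\dd W^i)\qquad(1\le i\le m).
\]
Put $b=(\tilde a-a,0,\dots,0)\in\R^n$ and let a prime denote the Jacobian matrix. Then $v=\partial_\theta\xi^\theta$ satisfies
\begin{equation}\label{eq:v}
\dd v=\sum_\ell V_\ell'(\xi^\theta)\,v\circ\dd S^\ell+Z_b(\xi^\theta)\,\dd t,\qquad v_0=\dot\gamma(\theta).
\end{equation}
Like \eqref{eq:sde}, this equation is solved one coordinate at a time, so it has only one solution.

Choose $u_0\in\R^n$ with $Z_{u_0}(\gamma(\theta))=\dot\gamma(\theta)$ and $|u_0|=|\dot\gamma(\theta)|_{\gamma(\theta)}$, and let $u$ solve
\[
\dd u=\sum_\ell\hat V_\ell\,u\circ\dd S^\ell+b\,\dd t.
\]
This is a linear equation with bounded coefficients, so $u$ has moments of all orders, locally uniformly in time. Relation \eqref{eq:hat} reads $Z_{\hat Vu}+Z_u'V=V'Z_u$. The chain rule therefore gives
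\[
\dd\big(Z_u(\xi^\theta)\big)=\sum_\ell\big(Z_{\hat V_\ell u}+Z_u'V_\ell\big)(\xi^\theta)\circ\dd S^\ell+Z_b(\xi^\theta)\,\dd t
=\sum_\ell(V_\ell'Z_u)(\xi^\theta)\circ\dd S^\ell+Z_b(\xi^\theta)\,\dd t,
\]
which is \eqref{eq:v}. Hence $v=Z_u(\xi^\theta)$, and in particular $|v_t|_{\xi^\theta_t}\le|u_t|$.

By It\^o's formula and the definition of $c$, the process $|u_t|^2$ is a martingale plus a drift whose rate is at most
\[
-2\kappa|u_t|^2+2\langle u_t,b_t\rangle\le-\kappa|u_t|^2+\kappa^{-1}|b_t|^2.
\]
Consequently
\[
\E\,|\partial_\theta\xi^\theta_t|^2_{\xi^\theta_t}\le\E|u_t|^2\le e^{-\kappa t}|\dot\gamma(\theta)|^2_{\gamma(\theta)}+\frac1\kappa\int_0^te^{-\kappa(t-s)}\,\E|a_s-\tilde a_s|^2\,\dd s.
\]
The squared distance between two points is the infimum of the energies of the smooth curves joining them in unit time. Integrating over $\theta\in[0,1]$ and taking the infimum over $\gamma$ thus gives \eqref{eq:site}.
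\end{proof}

\begin{rem}\label{rem:dil}
The diagonal form of $D$ is only a choice of coordinates. Let $D$ be any complete field satisfying \eqref{eq:comm}, with flow $\delta_s$. Then $(\delta_s)_*Z_r=e^{\lambda_rs}Z_r$, so $\delta_{-s}$ contracts $\varrho$ by the factor $e^{-\lambda_*s}$ for $s\geq 0$. Suppose that the flow fixes a point $o$, as a group of dilations does; this is automatic if $\varrho$ is complete. Pick $Z_{r_1},\dots,Z_{r_N}$ forming a basis at $o$. Near $o$, the chart $y\mapsto\exp(\sum_jy_jZ_{r_j})(o)$ conjugates $\delta_{-s}$ to the map $y_j\mapsto e^{-\lambda_{r_j}s}y_j$. Every orbit enters this chart, so the conjugacy extends along the flows to a global diffeomorphism, in which $D=\sum_j\lambda_{r_j}y_j\partial_{y_j}$.
\end{rem}

\section{Extension to infinite dimensions}\label{sec:infinite}

Configurations are points $\omega\in(\R^N)^{\Z^d}$. A subscript $k\in\Z^d$ on an operator means that it acts on $\omega_k$, and $|k|$ is the $\ell^1$ norm. The interaction is given by smooth functions $\alpha_k=(\alpha_{k,1},\dots,\alpha_{k,m})$, where $\alpha_k$ depends only on the $\omega_j$ with $|j-k|\le R$. We use the same uniform bounds as the proof in \cite{DKZ}:
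\[
|\alpha_k|\le A,\qquad|Z_{j,r}\alpha_{k,i}|\le B\qquad\text{for all }j,k,r,i.
\]
For a finite set $\Lambda\subset\Z^d$ let
\[
\mathcal{L}_\Lambda=\sum_{k\in\Z^d}\mathcal{L}^{(1)}_k+\sum_{k\in\Lambda}\sum_{i=1}^m\alpha_{k,i}X_{k,i}.
\]

Take independent Brownian motions $W_k$, $k\in\Z^d$. The diffusion $\xi=\xi^{\Lambda,\omega}$ with generator $\mathcal{L}_\Lambda$ starts at $\omega$, and its coordinate $\xi_k$ solves \eqref{eq:sde} with noise $W_k$ and control
\[
a_k(t)=\mathbf{1}_{\Lambda}(k)\,\alpha_k(\xi(t)).
\]
This process is well defined. The coordinates within distance $R$ of $\Lambda$ form a finite closed system with smooth coefficients, and the others evolve freely. Up to the explosion time $\tau$ of that system, $\xi_k$ agrees with the global solution given by Lemma \ref{lem:poly} for the control $\mathbf{1}_{\{t<\tau\}}a_k(t)$, so $\tau=\infty$. The semigroup generated by $\mathcal{L}_\Lambda$ is $P_t^\Lambda f(\omega)=\E f(\xi^{\Lambda,\omega}(t))$.

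Fix any $\varepsilon>0$, put $w_k=e^{-\varepsilon|k|}$, and define
\[
\brho(\omega,\tilde\omega)^2=\sum_{k\in\Z^d}w_k\,\varrho(\omega_k,\tilde\omega_k)^2\in[0,\infty].
\]
Let $\nu$ be the number of sites with $|k|\le R$. Changing one coordinate at a time and using \eqref{eq:lip}, we find
\[
|\alpha_k(\omega)-\alpha_k(\tilde\omega)|^2\le mnB^2\nu\sum_{|j-k|\le R}\varrho(\omega_j,\tilde\omega_j)^2.
\]
Since $w_k\le e^{\varepsilon R}w_j$ for $|j-k|\le R$, it follows that
\begin{equation}\label{eq:L}
\sum_kw_k|\alpha_k(\omega)-\alpha_k(\tilde\omega)|^2\le L^2\brho(\omega,\tilde\omega)^2,\qquad L=\sqrt{mn}\,B\nu\,e^{\varepsilon R/2}.
\end{equation}
As in \cite{DKZ}, the dilation drift has to be strong. From now on we assume that
\begin{equation}\label{eq:beta}
\beta>\frac{c+L}{\lambda_*},\quad\text{that is, }\kappa>L,\qquad\text{and we set}\quad\varpi=\frac{\kappa^2-L^2}{2\kappa}>0.
\end{equation}

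\subsection{Approximation by finite volumes}

\begin{prop}\label{prop:lattice}
For all finite $\Lambda,\Lambda'\subset\Z^d$, all configurations $\omega,\tilde\omega$ and all $t\ge0$,
\begin{equation}\label{eq:key}
\E\,\brho\big(\xi^{\Lambda,\omega}(t),\xi^{\Lambda',\tilde\omega}(t)\big)^2\le e^{-2\varpi t}\brho(\omega,\tilde\omega)^2+\frac{A^2}{\kappa^2-L^2}\sum_{k\in\Lambda\triangle\Lambda'}w_k.
\end{equation}
\end{prop}

\begin{proof}
Call the left side $\phi(t)$ and put $\eta=A^2\sum_{k\in\Lambda\triangle\Lambda'}w_k$. We may assume that $\phi(0)<\infty$. Let $a_k$ and $\tilde a_k$ be the controls of the two processes. Their difference is bounded by $A$ on $\Lambda\triangle\Lambda'$ and vanishes outside $\Lambda\cup\Lambda'$. On $\Lambda\cap\Lambda'$ we use \eqref{eq:L}, and obtain
\[
\sum_kw_k\,\E|a_k(s)-\tilde a_k(s)|^2\le L^2\phi(s)+\eta.
\]
Now apply \eqref{eq:site} at each site, multiply by $w_k$ and sum. Since $|a_k-\tilde a_k|\le2A$ and $\sum_kw_k<\infty$, this shows first that $\phi$ is bounded. It then shows that
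\[
\phi(t)\le\psi(t):=e^{-\kappa t}\phi(0)+\frac1\kappa\int_0^te^{-\kappa(t-s)}\big(L^2\phi(s)+\eta\big)\,\dd s.
\]
Almost everywhere, $\psi'=-\kappa\psi+(L^2\phi+\eta)/\kappa\le-2\varpi\psi+\eta/\kappa$. Hence $\psi(t)\le e^{-2\varpi t}\phi(0)+\eta/(2\varpi\kappa)$, which is \eqref{eq:key}.
\end{proof}

Let $\Lip$ be the space of bounded measurable functions $f$ for which there is a finite constant $C$ with $|f(\omega)-f(\tilde\omega)|\le C\brho(\omega,\tilde\omega)$ whenever $\brho(\omega,\tilde\omega)<\infty$. We write $[f]$ for the least such $C$.

\begin{coroll}\label{cor:limit}
For $f\in\Lip$ the limit $P_tf=\lim_{\Lambda\uparrow\Z^d}P_t^\Lambda f$ exists, uniformly in $t\geq 0$ and in the configuration. It defines a Markov semigroup on $\Lip$, and
\begin{equation}\label{eq:contr}
[P_tf]\le e^{-\varpi t}[f].
\end{equation}
\end{coroll}

\begin{proof}
The difference $|P_t^\Lambda f(\omega)-P_t^{\Lambda'}f(\tilde\omega)|$ is at most $[f]$ times the square root of the right side of \eqref{eq:key}. Taking $\omega=\tilde\omega$ shows that $P_t^\Lambda f$ is uniformly Cauchy, because $w$ is summable. Taking $\Lambda=\Lambda'$ gives $[P_t^\Lambda f]\le e^{-\varpi t}[f]$, and hence \eqref{eq:contr}. Positivity and $P_t1=1$ pass to the limit. So does the semigroup law, since
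\[
\|P_t^\Lambda P_s^\Lambda f-P_tP_sf\|_\infty\le\|P_s^\Lambda f-P_sf\|_\infty+\|(P_t^\Lambda-P_t)P_sf\|_\infty\longrightarrow0.\qedhere
\]
\end{proof}

The semigroup of \cite{DKZ} is defined by the same limit.

\subsection{Exponential ergodicity}

Take $\zeta\in\mathbb{N}$ with $\sum_k(1+|k|)^{-\zeta}<\infty$. The configurations considered in \cite{DKZ} form the set
\[
\Omega=\Big\{\omega:\ \sum_{k\in\Z^d}(1+|k|)^{-\zeta}d_{cc}(0,\omega_k)<\infty\Big\}.
\]
The following is the theorem of \cite[Section 3.3]{DKZ}, with an explicit rate and with $t_0=0$. Two conditions that are implicit in the statement there, and are used in its proof, are written out: $\beta$ is large, and $f$ has bounded gradient.

\begin{teo}\label{thm:main}
Assume \eqref{eq:beta}. Let $f$ be a bounded smooth cylinder function with $\|\Gamma_k(f)\|_\infty<\infty$ for every $k$. Then for all $\omega,\tilde\omega\in\Omega$ and all $t\ge0$,
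\[
|P_tf(\omega)-P_tf(\tilde\omega)|\le\mathcal{C}(f,\omega,\tilde\omega)\,e^{-\varpi t},
\]
where
\[
\mathcal{C}(f,\omega,\tilde\omega)=\Big(\sum_kw_k^{-1}\|\Gamma_k(f)\|_\infty\Big)^{1/2}\brho(\omega,\tilde\omega)<\infty.
\]
\end{teo}

\begin{proof}
Changing one coordinate at a time in \eqref{eq:lip} and applying the Cauchy--Schwarz inequality, we get $[f]^2\le\sum_kw_k^{-1}\|\Gamma_k(f)\|_\infty$. This sum has finitely many nonzero terms. For $\omega,\tilde\omega\in\Omega$ we have
\[
\varrho(\omega_k,\tilde\omega_k)\le d_{cc}(0,\omega_k)+d_{cc}(0,\tilde\omega_k)=O\big((1+|k|)^\zeta\big),
\]
so $\brho(\omega,\tilde\omega)<\infty$. The theorem now follows from \eqref{eq:contr}.
\end{proof}

\begin{rem}
The proof covers every pair with $\brho(\omega,\tilde\omega)<\infty$, and so allows some exponential growth. Also, dilating $x$ into the Euclidean unit ball shows that $\varrho(0,x)\le C(1+|x|)^p$ for some $C,p$. The theorem is therefore unchanged if $\Omega$ is defined through the Euclidean norm or a homogeneous norm.
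\end{rem}

\begin{rem}
The decay, with the same $\varpi$ and a different constant, holds for every bounded smooth cylinder function whose Euclidean first derivatives grow at most polynomially. Indeed, let $f$ depend on the sites of a finite set $S$. By the triangular form of the $Z_r$, a curve of length at most $1$ issued from $x$ stays in a Euclidean ball of radius polynomial in $|x|$. Using such curves when $\max_{k\in S}\varrho(\omega_k,\tilde\omega_k)<1$, and the boundedness of $f$ otherwise, we get
\[
|f(\omega)-f(\tilde\omega)|\le C\big(1+\max_{k\in S}|\omega_k|\big)^p\,\brho(\omega,\tilde\omega)
\]
for some $C,p$. By \eqref{eq:tri}, Burkholder's inequality and induction on $j$, each moment of $|\xi^{\Lambda,\omega}_k(t)|$ is bounded uniformly in $t$ and $\Lambda$. The Cauchy--Schwarz inequality and \eqref{eq:key} then give the pointwise limit $P_tf$ and the estimate.
\end{rem}

\begin{rem}
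In the present generality some condition on the derivatives of $f$ is necessary. On the Gru\v{s}in plane take $X_1=\partial_x$, $X_2=x\partial_y$ and $D=x\partial_x+2y\partial_y$, with $m=1$, $G=0$ and $\alpha=0$. At each site $x_t$ is an Ornstein--Uhlenbeck process and $y_t=e^{-2\beta t}y_0$. For the bounded smooth function $f=\tanh^2(y\exp(e^x))$ of one site we have $P_tf(0,0)=0$, while for large $t$
\[
P_tf(0,1)\ge\tanh^2(1)\,\mathbb{P}\big(x_t\ge\log(2\beta t)\big)\ge e^{-C(\log t)^2}.
\]
Thus the decay is not exponential, however large $\beta$ is.
\end{rem}

\end{document}
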